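\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\Area{\mathrm{Area}}
\def\Length{\mathrm{Length}}
\def\Sch{\mathrm{Sch}}
\def\dvol{\,\mathrm{dvol}}
\def\dA{\,\mathrm{dA}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\bu{\mathbf{u}}

\title[A short proof of Penrose stability]{A short proof of stability for the 3D Riemannian Penrose inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dong's theorem that $3$-manifolds with almost equality in the Riemannian Penrose inequality are, after an excision, close to the Schwarzschild manifold in the pointed measured Gromov-Hausdorff sense. The main tool is a divergence-free vector field obtained by pairing a Witten spinor with its mirror image.
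\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an asymptotically flat $3$-manifold $(M,g)$ of nonnegative scalar curvature, bounded by an outermost minimal surface of area $A$. Its ADM mass satisfies the Riemannian Penrose inequality $m(g)\geq\sqrt{A/16\pi}$, and only the Schwarzschild manifold attains equality. This is due to Huisken-Ilmanen \cite{HI} for a connected boundary and to Bray \cite{Bray} for any number of components.

The stability problem asks what can be said when equality almost holds. For the positive mass theorem it was solved by Dong-Song \cite{DS}, and recently in all dimensions by Wang-Zhang \cite{WZ}. For the Penrose inequality, Dong \cite{Dong} obtained the following result. The purpose of this paper is to give a simpler proof of it. We write $\hat d_{g,U}$ for the length metric that $g$ induces on a set $U$.

\begin{thm}\label{main}
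Let $(M_i^3,g_i)$ be complete one-ended asymptotically flat manifolds with nonnegative scalar curvature and compact outermost minimal boundaries, not necessarily connected. Assume that for some $A_0\geq0$,
$$\Area_{g_i}(\partial M_i)\to A_0,\qquad m(g_i)\to\sqrt{A_0/16\pi}.$$
Then there are connected closed sets $N_i\subset M_i$ containing the ends, with $\partial N_i=\Sigma_i^{\mathrm a}\cup\Sigma_i^{\mathrm s}$ and $\Sigma_i^{\mathrm a}$ connected, such that:
\begin{enumerate}
\item $\Area_{g_i}(\Sigma_i^{\mathrm a})\to A_0$ and $\Area_{g_i}(\Sigma_i^{\mathrm s})\to0$;
\item for all $p_i\in\Sigma_i^{\mathrm a}$, $(N_i,\hat d_{g_i,N_i},p_i)\to(M_\Sch,g_\Sch,x_o)$ in the pointed measured Gromov-Hausdorff topology;
\item $(\Sigma_i^{\mathrm a},\hat d_{g_i,\Sigma_i^{\mathrm a}})\to(\partial M_\Sch,\hat d_{g_\Sch,\partial M_\Sch})$ in the measured Gromov-Hausdorff topology.
\end{enumerate}
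The limit is the Schwarzschild exterior with boundary area $A_0$, and $x_o\in\partial M_\Sch$. For $A_0=0$ it is $\R^3$, and $\partial M_\Sch$ is read as the single point $x_o$.
\end{thm}

The same proof gives the second theorem of \cite{Dong}. It concerns Bray's inequality $m(g)\geq\cC(g)$ between the mass and the capacity of the boundary (see Section \ref{sec-cap}).

\begin{thm}\label{main2}
Let $(M_i^3,g_i)$ be complete one-ended asymptotically flat manifolds with nonnegative scalar curvature and compact connected outermost minimal boundaries. If $m(g_i)$ and $\cC(g_i)$ have the same limit $m_0>0$, then the conclusions of Theorem \ref{main} hold with $A_0=16\pi m_0^2$, and in addition
$$\sup_{x\in\Sigma_i^{\mathrm a}}d_{g_i}(x,\partial M_i)\to0.$$
\end{thm}

The additional conclusion cannot be expected in Theorem \ref{main}, because of the examples of Lee-Sormani \cite{LS} with long cylindrical necks.

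\subsection*{Outline of the proof}
Write $A_0=64\pi a^2$ and suppose $a>0$. The starting point is the same as in \cite{Dong}. By Bray's conformal flow, one can assume that mass and capacity almost agree. Following \cite{BMA,Bray}, one then doubles $M$ and takes the harmonic function $f$ with limits $1$ and $0$ at the two ends. The metric $h=f^4g$ has small mass, so it is almost Euclidean outside a set of small boundary area. The difficulty is to show that $f$ is close to $|x|/(|x|+a)$, or equivalently that
$$\rho:=\frac{af}{1-f}\quad\text{is close to}\quad|x|.$$

In \cite[Sections 4 and 6]{Dong} this is done by proving two integral inequalities for the Hessian of the Green's function, passing to a limit, deriving elliptic equations for the limit and classifying their solutions. We replace these steps by the following observation. Pairing the Witten spinor of $h$ with its mirror image gives a divergence-free vector field of $g$-length at most $f^2(1-f)^2$. Its flux shows that $\{\rho=r\}$ has area at least $4\pi r^2$, up to a small error. Again up to small errors, we then have
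$$\int_{\{\rho<R\}}|\nabla\rho|^2\leq|B_R|,\qquad\int_{\{\rho<R\}}|\nabla\rho|\geq|B_R|,\qquad\int_{\{\rho<R\}}1\leq|B_R|.$$
The first inequality comes from the flux of $\nabla f$, the second is the area bound, and the third is the classical capacity-volume inequality. Together they say that $\int(|\nabla\rho|-1)^2$ is small. So $\{\rho<R\}$ almost contains a ball of radius $R$, and by the volume bound it is almost equal to that ball. No second derivatives of $f$ are estimated.

The Hessian inequalities of \cite{Dong} require a connected horizon, and for this reason the flow is run there for a long time. Our argument allows any number of components. We can therefore stop the flow at a time tending to zero, when the evolved metric is still uniformly close to $g_i$.

We do not use any result of \cite{Dong} or \cite{DS}. The two steps that we need from the method of Dong-Song are proved here in shorter form. Section \ref{sec-coord} uses their defect function and multiplicity argument, with one Sobolev inequality in place of their symmetrization. Appendix \ref{appendix} uses their idea of keeping an intrinsic neighborhood of good slices. We slice by concentric spheres instead of cubes, which treats $N_i$ and $\Sigma_i^{\mathrm a}$ at the same time. The external inputs for Theorem \ref{main} are the mass inequality of \cite{BKKS}, Witten's formula, and Bray's doubling and flow. They are stated in Sections \ref{sec-prelim} and \ref{sec-cap}. For earlier uses of spinors in Penrose-type inequalities and in stability problems, see \cite{Herzlich,Bray,BF}.

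\section{Preliminaries}\label{sec-prelim}

\subsection{Notations}
The Euclidean metric is $\delta$. The open ball and the sphere of radius $r$ about $0\in\R^3$ are $B_r$ and $S_r$, and $|U|$ is the Lebesgue measure of $U$. $\Area$ is the $2$-dimensional Hausdorff measure. Constants $C$ depend at most on $a$. For two sequences of metrics, we write
$$g_i\sim g_i'\quad\text{if}\quad e^{-\epsilon_i}g_i\leq g_i'\leq e^{\epsilon_i}g_i\ \text{ for some numbers }\epsilon_i\to0.$$
Statements about sequences are meant for large $i$. For the finitely many other indices in the main theorems, take $N_i$ to be the outside of a large coordinate sphere.

\subsection{The Schwarzschild metric}
For $a>0$, set
$$M_\Sch=\{|x|\geq a\},\qquad g_\Sch=f_a^{-4}\delta,\qquad f_a(x)=\frac{|x|}{|x|+a}.$$
The mass is $2a$ and the boundary area is $64\pi a^2$. For $a=0$, $(M_\Sch,g_\Sch)=(\R^3,\delta)$.

\subsection{Asymptotically flat manifolds and two mass formulas}
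As in \cite{Dong}, asymptotically flat manifolds are smooth, connected, orientable and complete, the scalar curvature $R_g$ is integrable, and on each end $g-\delta=O_2(|x|^{-q})$ for some $q>\frac12$. An end is \emph{harmonically flat} if near infinity $g=\phi^4\delta$ with $\Delta_\delta\phi=0$. We call $(M^3,g)$ \emph{admissible} if it is asymptotically flat with one end, $R_g\geq0$, and $\partial M$ is compact and minimal. The boundary may be empty or disconnected.

An admissible manifold contains an exterior region $M_{ext}$, which contains the end, has minimal boundary, and contains no other compact minimal surface. It is diffeomorphic to $\R^3$ minus finitely many balls \cite[Lemma 4.1]{HI}.

\begin{thm}[{\cite[Theorem 1.2]{BKKS}}]\label{bkks}
Let $(M,g)$ be admissible. For $j=1,2,3$, let $u^j$ be the harmonic function on $M_{ext}$ with zero Neumann data that is asymptotic to the coordinate $x^j$; in particular $\nabla(u^j-x^j)\to0$ at infinity. Then
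$$\int_{M_{ext}}\frac{|\nabla^2u^j|^2}{|\nabla u^j|}\dvol_g\leq16\pi m(g).$$
\end{thm}

\begin{thm}[\cite{Witten,PT,Bartnik}]\label{witten}
Let $(M,g)$ be admissible with $\partial M=\emptyset$. For any spin structure there is a harmonic spinor $\psi$ such that $|\psi|\to1$ at infinity and
$$\int_M\Big(|\nabla\psi|^2+\frac14R_g|\psi|^2\Big)\dvol_g=4\pi m(g).$$
\end{thm}

\subsection{Small boundaries and pm-GH convergence}
An \emph{exterior domain} is a closed domain $Y\subset\R^3$, possibly disconnected, with smooth boundary and bounded complement. We say that $Y$ \emph{sits in} an asymptotically flat manifold if it is identified, by a diffeomorphism, with a closed subset of the interior that contains a neighborhood of the chosen infinity.

\begin{lem}\label{cover}
\begin{enumerate}
\item If $K\subset\R^3$ is compact and $\Area(\partial K)<\eta$, then some exterior domain $Y$ disjoint from $K$ has $\Area(\partial Y)\leq C\eta$.
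\item For a Borel set $T\subset\R^3$ and a polygonal path $\gamma$,
$$|\{z:(\gamma+z)\cap T\neq\emptyset\}|\leq C\,\Length(\gamma)\,\Area(T).$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) Cover $\partial K$ by finitely many open balls with radii satisfying $\sum r_j^2\leq C\eta$. The union of $K$ and these balls is open and has perimeter at most $C\eta$. Mollifying its indicator function gives $\chi\in C_c^\infty(\R^3)$ with $\chi=1$ on $K$ and $\int|\nabla\chi|\leq C\eta$. By the coarea formula, $Y=\{\chi\leq t\}$ works for some regular value $t\in(0,1)$.

(2) For a segment of length $L$ and a ball of radius $r\leq L$, the set in question has measure at most $CLr^2$. Now cover $T$ by small balls.
\end{proof}

Measured Gromov-Hausdorff convergence refers to Riemannian volume on $N_i$ and to area on $\Sigma_i^{\mathrm a}$. Our sets will be Lipschitz domains with piecewise smooth boundary, so these are also the Hausdorff measures of the length metrics. The next statement, proved in Appendix \ref{appendix}, reduces the main theorems to a $C^0$ estimate.

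\begin{prop}\label{GH}
Let $a\geq0$ and $0<\epsilon_i\to0$. Let $Y_i$ be exterior domains with $\Area(\partial Y_i)\leq\epsilon_i^4$, and let $g_i\sim g_\Sch$ on $Y_i\cap\{|x|\geq a+\epsilon_i\}$. Then there are connected closed sets $N_i\subset Y_i\cap\{|x|>a+\epsilon_i\}$, with bounded complement in $\R^3$, that satisfy the conclusions of Theorem \ref{main} for $A_0=64\pi a^2$.

If $a>0$, then every point of $\Sigma_i^{\mathrm a}$ is joined to $S_{a-\epsilon_i}$ by a path in $Y_i$ of Euclidean length at most $C\epsilon_i$.
\end{prop}

\section{Capacity, doubling and the conformal flow}\label{sec-cap}

This section collects what we need from \cite{Bray}. Let $(M,g)$ be admissible with $\Sigma:=\partial M\neq\emptyset$. Define the capacity and the least enclosing area by
\begin{align*}
\cC(g)&:=\inf\Big\{\frac1\pi\int_M|\nabla\varphi|^2\dvol_g:\ \varphi=\tfrac12\text{ on }\Sigma,\ \varphi\to1\text{ at infinity}\Big\},\\
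\cA(g)&:=\inf\big\{\Area_g(\partial W):\ W\subset M\text{ is a closed neighborhood of infinity}\big\},
\end{align*}
where $\partial W$ includes $W\cap\Sigma$. Since $\Sigma$ is minimal, the second infimum is attained by a smooth minimal surface, the minimal area enclosure of $\Sigma$. In particular, $\cA(g)=\Area_g(\Sigma)$ if $\Sigma$ is outermost. If $g_i\sim g_i'$, then $\cC(g_i)/\cC(g_i')\to1$ and $\cA(g_i)/\cA(g_i')\to1$ directly from the definitions.

Let $\tilde M=M\cup_\Sigma M$ be the double and $\iota$ its reflection. The chosen end is that of the first copy. We call $(\tilde M,\tilde g)$ a \emph{smooth double} if $\tilde g$ is smooth and $\iota$-invariant, $R_{\tilde g}\geq0$, and both ends are harmonically flat. Then $\Sigma$ is totally geodesic. The quantities $m$, $\cC$, $\cA$ of a smooth double are those of its half $M$.

\begin{prop}[{\cite[Lemma 1 and the proof of Theorem 9]{Bray}}; see also \cite{Miao}]\label{double}
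For every $\epsilon>0$ there is a smooth double $(\tilde M,\tilde g)$ with $e^{-\epsilon}g\leq\tilde g\leq e^\epsilon g$ on $M$ and $|m(\tilde g)-m(g)|\leq\epsilon$.
\end{prop}

Bray's conformal flow, started from the minimal area enclosure of $\Sigma$, has the following properties.

\begin{thm}[{\cite[Theorems 2--4 and Section 7]{Bray}}; see also {\cite[Section 2]{BL}}]\label{flow}
Let $(\tilde M,g)$ be a smooth double. For $t\geq0$ there are closed regions $M(t)\subset M$ containing the end, and admissible metrics $g(t)$ on $M(t)$, such that
$$e^{-4t}g\leq g(t)\leq g,\qquad\cA(g(t))=\cA(g).$$
The mass $m(t)$ of $g(t)$ is nonincreasing and at least $\sqrt{\cA(g)/16\pi}$. For almost every $t$,
$$m'(t)=-2\big(m(t)-\cC(g(t))\big).$$
\end{thm}

On a smooth double $(\tilde M,g)$, let $f$ be the Green's function, that is, the harmonic function with limit $1$ at the chosen end and $0$ at the other end. By uniqueness and the maximum principle,
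$$f\circ\iota=1-f,\qquad\Sigma=\{f=\tfrac12\},\qquad M=\{f\geq\tfrac12\}.$$
Since $f|_M$ attains $\cC(g)$, every regular level set satisfies
\begin{equation}\label{flux-f}
\int_{\{f=t\}}|\nabla f|_g\dA_g=2\pi\cC(g).
\end{equation}
The metric $h:=f^4g$ extends smoothly to $M^*:=\tilde M\cup\{o\}$, where the point $o$ compactifies the second end. The manifold $(M^*,h)$ is admissible, has no boundary, and has mass
\begin{equation}\label{mass-h}
m(h)=m(g)-\cC(g),
\end{equation}
see \cite[Section 6]{Bray}.

\section{A divergence-free vector field from spinors}

Let $(\tilde M,g)$ be a smooth double, with $f$ and $h$ as above. Let $\nu$ be the $g$-unit normal of $\Sigma$ pointing into $M$. On the doubled Schwarzschild manifold, the radial field of length $f^2(1-f)^2$ is divergence-free. We construct a substitute for this field.

\begin{prop}\label{field}
There are a smooth function $w:M^*\to[0,1]$ and a locally Lipschitz vector field $V$ on $\tilde M$ such that:
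\begin{enumerate}
\item $w\to1$ at infinity and $\int_{M^*}|\nabla w|_h^2\dvol_h\leq16\pi m(h)$;
\item $\mathrm{div}_gV=0$, $\ |V|_g\leq f^2(1-f)^2$, and $V=\frac{w}{16}\nu$ on $\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Orientable $3$-manifolds are spin. Fix a spinor bundle $\mathbb S$ over $(M,g)$ and double it in the standard way \cite[Chapter 9]{BW}. That is, over the second half take $\iota^*\mathbb S$, let a vector $X$ act on it as Clifford multiplication by $-\iota_*X$, and glue the two halves along $\Sigma$ by Clifford multiplication by $\nu$. The gluing respects the Clifford actions because $\nu\cdot X=-(\iota_*X)\cdot\nu$ along $\Sigma$. It respects the connections because $\nu$ is parallel along $\Sigma$. With this spin structure, a harmonic spinor on $\tilde M$ gives two harmonic sections $\psi_+,\psi_-$ of $\mathbb S$ over $M$, one from each half, and
\begin{equation}\label{match}
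\psi_-=\nu\cdot\psi_+\quad\text{on }\Sigma.
\end{equation}

The spin structure extends over $o$, since a punctured ball is simply connected. Let $\psi$ be the spinor of Theorem \ref{witten} on $(M^*,h)$, and put $w:=|\psi|^2$. The Lichnerowicz formula gives $\frac12\Delta_hw=|\nabla\psi|^2+\frac14R_hw\geq0$, so $w\leq1$ by the maximum principle. Hence $|\nabla w|\leq2|\nabla\psi|$, and (1) follows from Theorem \ref{witten}.

By the conformal covariance of the Dirac operator $\mathcal D$, the spinor $f^2\psi$ is harmonic for $g=f^{-4}h$. Its two halves $\psi_\pm$ satisfy \eqref{match}, and since $f\circ\iota=1-f$,
$$|\psi_+|=f^2\sqrt w\leq f^2,\qquad|\psi_-|\leq(1-f)^2.$$
Define $V$ on $M$ by
$$g(V,X):=\mathrm{Re}\langle X\cdot\psi_+,\psi_-\rangle.$$
Then $|V|_g\leq f^2(1-f)^2$, and
$$\mathrm{div}_gV=\mathrm{Re}\langle\mathcal D\psi_+,\psi_-\rangle-\mathrm{Re}\langle\psi_+,\mathcal D\psi_-\rangle=0.$$
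On $\Sigma$, \eqref{match} gives $V=|\psi_+|^2\nu=\frac w{16}\nu$. Therefore $-\iota_*V$ extends $V$ continuously to the second half. The extension is divergence-free, and it obeys the same bound because $f(1-f)$ is $\iota$-invariant.
\end{proof}

\section{Harmonic coordinates for metrics of small mass}\label{sec-coord}

Apart from the auxiliary functions $w_i$, the following statement is due to Dong-Song \cite[Section 3]{DS}.

\begin{prop}\label{coord}
Let $(X_i,h_i)$ be admissible with $m(h_i)\to0$. Let $w_i$ be smooth functions on $X_i$, each with limit $1$ at infinity, such that $\int_{X_i}|\nabla w_i|^2\to0$. Then there are exterior domains $Y_i$ sitting in $X_i$ such that
$$\Area(\partial Y_i)\to0,\qquad h_i\sim\delta\ \text{ on }Y_i,\qquad\sup_{Y_i}|w_i-1|\to0.$$
\end{prop}

\begin{proof}
We drop the index $i$. Let $\bu=(u^1,u^2,u^3):X_{ext}\to\R^3$ be given by Theorem \ref{bkks}. By its asymptotics, $\bu$ is proper, and every sufficiently distant point of $\R^3$ has exactly one preimage. Set
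$$F:=\sum_{j,k}\big(\langle\nabla u^j,\nabla u^k\rangle-\delta_{jk}\big)^2+(w-1)^2,\qquad U:=\{F<\tfrac14\}.$$
Then $F\to0$ at infinity. On $U$ we have $\frac12h\leq\bu^*\delta\leq\frac32h$, so $\bu$ is a local diffeomorphism there. By the Neumann condition, $U$ is therefore disjoint from $\partial X_{ext}$. On $U$ we also have $|\nabla F|\leq C\sum_j|\nabla^2u^j|+C|\nabla w|$, so Theorem \ref{bkks} gives
$$\mu:=\int_U|\nabla F|^2\to0.$$

Choose $\tau=\tau_i\to0$ with $\mu/\tau^2\to0$. The function $\zeta:=(\tau-|F-2\tau|)_+$ has compact support in $U$. Hence
$$Z(y):=\sum_{p\in\bu^{-1}(y)}\zeta(p)^4$$
is a compactly supported Lipschitz function on $\R^3$. Put $I:=\int_U|\nabla\zeta^4|$. By change of variables and the Euclidean Sobolev inequality,
$$\int_U\zeta^6\leq C\int_{\R^3}Z^{3/2}\leq C\Big(\int_{\R^3}|\nabla Z|\Big)^{3/2}\leq CI^{3/2}.$$
By Cauchy-Schwarz, $I\leq4(\int\zeta^6)^{1/2}\mu^{1/2}\leq CI^{3/4}\mu^{1/2}$, that is, $I\leq C\mu^2$. The coarea formula gives $I\geq\int_\tau^{2\tau}4(t-\tau)^3\Area\{F=t\}\,dt$. So for some $t\in(\tau,2\tau)$,
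$$\Area\{F=t\}\leq C\mu^2/\tau^4\to0.$$

Let $O$ be the unbounded component of $\R^3\setminus\bu(\{F=t\})$. The map
$$\bu:\{F<t\}\cap\bu^{-1}(O)\to O$$
is a proper local diffeomorphism, hence a covering. It has one sheet near infinity, so it is a diffeomorphism. Since $\partial O\subset\bu(\{F=t\})$, Lemma \ref{cover}(1) gives an exterior domain $Y\subset O$ with $\Area(\partial Y)\to0$. Identify $Y$ with its preimage under this diffeomorphism. On $Y$ we have $F<2\tau\to0$, which gives the other two assertions.
\end{proof}

\section{Uniform convergence of the Green's function}

\begin{prop}\label{green}
Let $a>0$, and let $(\tilde M_i,g_i)$ be smooth doubles with
\begin{equation}\label{hyp}
m(g_i)\to2a,\qquad\cC(g_i)\to2a,\qquad\cA(g_i)\to64\pi a^2.
\end{equation}
Then there are exterior domains $Y_i$ sitting in $\tilde M_i$ such that
$$\Area(\partial Y_i)\to0,\qquad f_i^4g_i\sim\delta\ \text{ on }Y_i,\qquad\sup_{Y_i}|f_i-f_a|\to0.$$
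\end{prop}

The proof occupies this section. We drop the index $i$, and all limits are taken as $i\to\infty$. By \eqref{mass-h}, $m(h)\to0$. Apply Proposition \ref{coord} to $(M^*,h)$ and the function $w$ of Proposition \ref{field}, and let $Y$ be the resulting domain. By Lemma \ref{cover}(1) we may assume $o\notin Y$. Quantities on $Y$ without a subscript are Euclidean. The function $\rho:=af/(1-f)$ is smooth, positive and proper on $Y$. Set
$$\Omega_r:=Y\cap\{\rho<r\},\qquad P(r):=\Area(Y\cap\{\rho=r\}),\qquad\eta:=\Area(\partial Y)\to0.$$

\begin{lem}\label{levels}
For almost every $r>0$, with errors $o(1)$ independent of $r$,
\begin{align}
\int_{Y\cap\{\rho=r\}}|\nabla\rho|&\leq(1+o(1))\,4\pi r^2,\label{upper}\\
P(r)+\eta&\geq(1-o(1))\,4\pi r^2.\label{lower}
\end{align}
\end{lem}

\begin{proof}
We have $|\nabla\rho|_h\dA_h=f^2|\nabla\rho|_g\dA_g=a^{-1}\rho^2|\nabla f|_g\dA_g$. So \eqref{upper} follows from \eqref{flux-f}, $\cC(g)\to2a$ and $h\sim\delta$.

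The set $Y\cap M$ is a competitor for $\cA(g)$, and $g\leq16h$ on $M$. Hence $\Area_g(Y\cap\Sigma)\geq\cA(g)-C\eta$. Since $w\geq0$ everywhere and $w\to1$ uniformly on $Y$, the flux of $V$ through $\Sigma$ satisfies
$$\Phi:=\frac1{16}\int_\Sigma w\dA_g\geq4\pi a^2-o(1).$$
By the divergence theorem, $\Phi$ equals the flux through a large coordinate sphere. It therefore also equals the flux through the boundary of $Y\cap\{\rho\geq r\}$. On that boundary,
$$|V|_g\dA_g\leq\frac{(1-f)^2}{f^2}\dA_h=\frac{a^2}{\rho^2}\dA_h\leq\frac{a^2}{r^2}\dA_h.$$
Thus $\Phi\leq(1+o(1))\,a^2r^{-2}(P(r)+\eta)$, which gives \eqref{lower}.
\end{proof}

\begin{lem}\label{eikonal}
For each $R>0$, we have $|\Omega_R|\to|B_R|$ and $\int_{\Omega_R}(|\nabla\rho|-1)^2\to0$.
\end{lem}

\begin{proof}
We first show that $|\Omega_R|\leq|B_R|+o(1)$, following the usual proof of the capacity-volume inequality \cite{PS}. Define the nondecreasing function $s(r)$ by $|\Omega_r|=\frac{4\pi}3s(r)^3$. We need only consider indices for which $s(R)\geq R$. For almost every $r\geq R$, the isoperimetric inequality gives $P+\eta\geq4\pi s^2\geq4\pi R^2$, so $P\geq(1-o(1))4\pi s^2$ uniformly in $r$. By Cauchy-Schwarz, the coarea formula and \eqref{upper},
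$$P^2\leq\frac{d|\Omega_r|}{dr}\int_{Y\cap\{\rho=r\}}|\nabla\rho|\leq(1+o(1))\,4\pi s^2s'\cdot4\pi r^2.$$
Therefore $s'/s^2\geq(1-o(1))/r^2$. Integrating over $(R,\infty)$ yields $1/s(R)\geq(1-o(1))/R$, as claimed.

Next, integrating \eqref{upper} and \eqref{lower} over $(0,R)$ gives
$$\int_{\Omega_R}|\nabla\rho|^2\leq|B_R|+o(1),\qquad\int_{\Omega_R}|\nabla\rho|\geq|B_R|-o(1).$$
Both assertions now follow from
\[0\leq\int_{\Omega_R}(|\nabla\rho|-1)^2\leq|\Omega_R|-|B_R|+o(1)\leq o(1).\qedhere\]
\end{proof}

\begin{lem}\label{balls}
After translating each $Y_i$, we have $|\Omega_r\,\triangle\,B_r|\to0$ for all $r>0$.
\end{lem}

\begin{proof}
Fix $\epsilon\in(0,1)$ and put $R=1/\epsilon$. Let $k:=(|\nabla\rho|-1)_+$ on $\Omega_{3R}$ and $k:=0$ elsewhere. By Lemma \ref{eikonal}, $\int k\to0$.

Call $(y,z)\in\R^3\times B_R$ \emph{bad} if the segment $[y,y+z]$ meets $\partial Y$, or if the integral of $k$ along it exceeds $\epsilon$. For each $z$, Lemma \ref{cover}(2) and Markov's inequality show that the bad $y$ have measure at most $CR\eta+R\epsilon^{-1}\int k=o(1)$. On the other hand, $|\Omega_\epsilon|\to|B_\epsilon|>0$. By Fubini's theorem, there is a point $y\in\Omega_\epsilon$ for which the bad $z$ have measure $o(1)$.

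For every other $z\in B_R$, the segment lies in $Y$, and $\min(\rho,3R)$ has slope at most $1+k$ along it. Since $|z|+2\epsilon<3R$, we obtain
$$y+z\in Y,\qquad\rho(y+z)\leq|z|+2\epsilon.$$
Now let $\epsilon=\epsilon_i\to0$ so slowly that the measure of the bad $z$ still tends to zero, and translate $y$ to the origin. Then $|B_r\setminus\Omega_r|\to0$ for every $r$. As $|\Omega_r|\to|B_r|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{green}]
For $t\in(0,1)$ and $r=at/(1-t)$, we have $Y\cap\{f<t\}=\Omega_r$ and $\{f_a<t\}=B_r$. Let $E_\tau:=Y\cap\{|f-f_a|>\tau\}$. At each point of $E_\tau$, some multiple of $\tau$ lies strictly between $f$ and $f_a$. So for fixed $\tau>0$, the set $E_\tau$ is covered by finitely many sets $\Omega_r\,\triangle\,B_r$, and $|E_\tau|\to0$. Choose $\tau=\tau_i\to0$ so slowly that $|E_\tau|/\tau^2\to0$.

The integral $\int_Y|\nabla(f-f_a)|^2$ is bounded. Indeed $\nabla f_a\in L^2(\R^3)$, and by \eqref{flux-f},
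$$\int_{\tilde M}|\nabla f|_h^2\dvol_h=\int_{\tilde M}f^2|\nabla f|_g^2\dvol_g\leq2\pi\cC(g).$$
By the coarea formula and Cauchy-Schwarz, some $t\in(\tau,2\tau)$ satisfies
$$\Area\big(Y\cap\{|f-f_a|=t\}\big)\leq C\tau^{-1}|E_\tau|^{1/2}\to0.$$
Lemma \ref{cover}(1), applied to the compact set $\overline{\R^3\setminus Y}\cup(Y\cap\{|f-f_a|\geq t\})$, now gives the required smaller exterior domain.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
If $A_0=0$, apply Proposition \ref{coord} to $(M_i,g_i)$ with $w_i=1$, and then Proposition \ref{GH} with $a=0$.

Now let $A_0=64\pi a^2>0$, so that $m(g_i)\to2a$ and $\cA(g_i)\to A_0$. Approximate $(M_i,g_i)$ by a smooth double, using Proposition \ref{double} with $\epsilon=1/i$, and run the flow of Theorem \ref{flow}. The initial mass and the lower bound for the mass both tend to $2a$. So the total decrease of the mass $m_i(t)$ is at most $\beta_i^2$, for some $0<\beta_i\to0$. Hence there is $t_i\in(0,\beta_i)$ with
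$$0\leq2\big(m_i(t_i)-\cC(g_i(t_i))\big)=-m_i'(t_i)\leq\beta_i.$$
Since $t_i\to0$, we have $g_i(t_i)\sim g_i$ on $M_i':=M_i(t_i)\subset M_i$. A second application of Proposition \ref{double} gives smooth doubles $(\tilde M_i',g_i')$ that satisfy \eqref{hyp}, with $g_i'\sim g_i$ on $M_i'$.

Let $Y_i$ and $f_i$ be as in Proposition \ref{green} for these doubles. Choose $\epsilon_i\to0$ so slowly that $\Area(\partial Y_i)\leq\epsilon_i^4$ and $\sup_{Y_i}|f_i-f_a|=o(\epsilon_i)$. Then
\begin{equation}\label{sides}
f_i>\tfrac12\ \text{ on }Y_i\cap\{|x|\geq a+\epsilon_i\},\qquad f_i<\tfrac12\ \text{ on }Y_i\cap\{|x|\leq a-\epsilon_i\}.
\end{equation}
So $Y_i\cap\{|x|\geq a+\epsilon_i\}$ lies in the interior of $M_i'$. It is thus a closed subset of $M_i$ containing the end, and on it
$$g_i\sim g_i'\sim f_i^{-4}\delta\sim g_\Sch.$$
Proposition \ref{GH}, applied to the original metrics $g_i$, completes the proof.
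\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Here $M_i$ is diffeomorphic to $\R^3$ minus a ball. For such a manifold with nonnegative scalar curvature and minimal boundary, Bray-Miao \cite[Theorem 1]{BM} proved that $16\pi\cC(g_i)^2\leq\Area_{g_i}(\partial M_i)$. Together with the Penrose inequality, this gives $\cA(g_i)\to16\pi m_0^2$. So \eqref{hyp} holds with $a=m_0/2$ without any use of the flow, and the argument above applies with $M_i'=M_i$.

By \eqref{sides}, the paths in the last assertion of Proposition \ref{GH} must meet $\{f_i=\frac12\}=\partial M_i$. Until they do, $f_i\geq\frac12$ and hence $g_i\leq C\delta$ along them. Therefore $d_{g_i}(x,\partial M_i)\leq C\epsilon_i$ for all $x\in\Sigma_i^{\mathrm a}$.
\end{proof}

\appendix

\section{From uniform convergence to GH convergence}\label{appendix}

We prove Proposition \ref{GH}. The index $i$ is mostly omitted. Lengths and areas are Euclidean unless a metric is indicated.

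\subsection*{Step 1: spheres and rays}
By the coarea formula and Sard's theorem, for $k\geq1$ we can choose $r_k\in(a+k\epsilon,a+(k+1)\epsilon)$ such that $S_{r_k}$ is transverse to $\partial Y$ and the lengths $\ell_k$ of $S_{r_k}\cap\partial Y$ satisfy $\sum_k\ell_k\leq\epsilon^3$.

Each component of $S_{r_k}\cap\partial Y$ is a Jordan curve of some length $\ell\leq\epsilon^3\ll r_k$. It bounds an open disk inside a spherical cap of radius $\ell$. Any two of these disks are nested or have disjoint closures. Let $D_k$ be $S_{r_k}$ with the disks removed. This is a connected smooth surface, and
\begin{equation}\label{Dk}
\Area(S_{r_k}\setminus D_k)\leq\pi\ell_k^2,\qquad\hat d_{\delta,S_{r_k}}\leq\hat d_{\delta,D_k}\leq\hat d_{\delta,S_{r_k}}+\ell_k.
\end{equation}
For the last inequality, follow a great circle arc, and replace the part between its first and last contact with a maximal disk by an arc of the boundary of that disk.

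Call $\theta\in S_1$ \emph{good} if the ray $\{r\theta:r\geq\epsilon\}$ misses $\partial Y$ and $r_k\theta\in D_k$ for every $k$. By radial projection, the other directions have area at most $\epsilon^{-2}(\epsilon^4+\pi\epsilon^6)$. So the good directions are $C\epsilon$-dense in $S_1$. A good ray lies in $Y$, because its far part does. The interior of $D_k$ is connected, misses $\partial Y$ and meets a good ray. Hence $D_k\subset Y$.

\subsection*{Step 2: the set $N$}
Let $Q:=Y\cap\{|x|\geq r_1\}$. This is a manifold with corners, and $\Area(\partial Q\setminus D_1)\leq C\epsilon^4$. Let $\sigma:Q\to[0,\infty]$ be the $\hat d_{\delta,Q}$-distance to $\bigcup_kD_k$. It is continuous, and at most $2\epsilon$ outside a bounded set.

A point $r\theta$ of the shell $\{r_k\leq|x|<r_{k+1}\}$ belongs to $\{\sigma\leq2\epsilon\}$ unless $r_k\theta\notin D_k$ or the ray in direction $\theta$ meets $\partial Y$ within that shell. Since $r_{k+1}-r_k\leq2\epsilon$ and $r_{k+1}\leq3r_k$, summing over the shells gives
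\begin{equation}\label{vol}
\big|\{|x|\geq r_1\}\setminus\{\sigma\leq2\epsilon\}\big|\leq C\epsilon\Big(\sum_k\ell_k^2+\Area(\partial Y)\Big)\leq C\epsilon^5.
\end{equation}
By the coarea formula, there is $s\in(2\epsilon,3\epsilon)$ with $\Area\{\sigma=s\}\leq C\epsilon^4$.

We enlarge $\{\sigma\leq s\}$ slightly to make its boundary regular. Cover the compact set $\{\sigma=s\}$ by finitely many open balls $B^j$ centered on it, with $\sum_j\Area(\partial B^j)\leq C\epsilon^4$. Choose generic radii, so that the spheres $\partial B^j$ and the faces of $Q$ are in general position. Choose them also so small that each $Q\cap\overline{B^j}$ has intrinsic diameter at most $\epsilon$. This is possible because $Q$ is convex in suitable local charts, and small balls remain convex in those charts. Define
$$N:=\{\sigma\leq s\}\cup\bigcup_j\big(Q\cap\overline{B^j}\big),\qquad\Sigma^{\mathrm a}:=D_1,\qquad\Sigma^{\mathrm s}:=\overline{\partial N\setminus D_1}.$$
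Then $N$ is a closed Lipschitz domain with piecewise smooth boundary and bounded complement, and $D_1\subset\partial N\subset\partial Q\cup\bigcup_j\partial B^j$. Together with \eqref{vol}, this gives
\begin{equation}\label{small}
\Area(\Sigma^{\mathrm s})\to0,\qquad|M_\Sch\setminus N|\to0.
\end{equation}

Since $r_1\to a$ and $g\sim g_\Sch$, conclusions (1) and (3) of Theorem \ref{main} follow from \eqref{Dk} and \eqref{small}. The approximating map in (3) is the radial projection of $D_1$ to $\partial M_\Sch$. For the last assertion of the proposition, move within $D_1$ to a nearby good ray and follow it inward.

\subsection*{Step 3: distances in $N$}
Every point of $N$ is joined within $N$ to some $D_k$ by a path of length at most $4\epsilon$, because $\sigma$ decreases along a shortest path to $\bigcup_kD_k$. Given $p\in D_k$ and $q\in D_l$ with $k\leq l$, choose a good direction $\theta$ within $C\epsilon$ of $q/|q|$. Go from $p$ to $r_k\theta$ in $D_k$, then along the ray to $r_l\theta$, and then to $q$ in $D_l$. This path lies in $N$. Since $r_k\angle(p,q)\leq\frac\pi2|p-q|$ and $r_l-r_k\leq|p-q|$, it follows from \eqref{Dk} that $N$ is connected and
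\begin{equation}\label{rough}
\hat d_{\delta,N}(p,q)\leq3|p-q|+C(1+R)\epsilon\qquad\text{for all }p,q\in N\cap B_R.
\end{equation}

We claim that $\hat d_{g_i,N_i}-d_{g_\Sch}\to0$ uniformly on $N_i\cap B_R$, for each $R$. Since $N_i\subset M_\Sch$ and $g_i\sim g_\Sch$, we have
\begin{equation}\label{low}
\hat d_{g_i,N_i}\geq(1-o(1))\,d_{g_\Sch}\quad\text{on }N_i.
\end{equation}
For the upper bound, by compactness it suffices to consider points $p_i,q_i\in N_i$ that converge, along a subsequence, to $p,q\in M_\Sch$. Given $\kappa>0$, take a polygonal path $\gamma\subset\{|x|>a\}$ whose endpoints are within $\kappa$ of $p$ and $q$ and whose $g_\Sch$-length is at most $d_{g_\Sch}(p,q)+\kappa$. By \eqref{small} and Lemma \ref{cover}(2), there are $z_i\to0$ such that $\gamma+z_i$ starts in $N_i$ and misses $\Sigma_i^{\mathrm s}$. For large $i$ it also misses $\Sigma_i^{\mathrm a}$, so it lies in $N_i$. Joining its endpoints to $p_i$ and $q_i$ by \eqref{rough}, we get
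$$\limsup_{i\to\infty}\hat d_{g_i,N_i}(p_i,q_i)\leq d_{g_\Sch}(p,q)+C\kappa.$$
As $\kappa$ is arbitrary, the claim follows.

So the inclusions $N_i\to M_\Sch$ have distortion tending to zero on bounded sets. By \eqref{small} and $g_i\sim g_\Sch$, their images become dense and the volume measures converge weakly. Any base points $p_i\in\Sigma_i^{\mathrm a}$ satisfy $|p_i|\to a$, and by \eqref{low} the $\hat d_{g_i,N_i}$-balls of a fixed radius about them stay in a bounded set. After composing the inclusions with rotations, we have $p_i\to x_o$. This proves conclusion (2) of Theorem \ref{main}, and with it Proposition \ref{GH}. \qed

\end{document}
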